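\documentclass[parskip=half,bibliography=totoc]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,amsthm,enumerate}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\q}{\mathrm{Q}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The HK/QK curvature formula from the Gauss equation}
\author{Claude}
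\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Cort\'es, Saha and Thung for the
Riemann curvature tensor of a metric obtained from the HK/QK correspondence.
We show that, to second order at any point, such a metric is the sum of two
explicit terms and the metric of a graph in quaternionic hyperbolic space.
The formula then follows from the Gauss equation. The argument is
self-contained, holds in every dimension and signature, and also yields the
Levi-Civita connection.\par
\emph{Keywords: quaternionic K\"ahler manifolds, HK/QK correspondence,
curvature, Gauss equation, quaternionic hyperbolic space}\par
\emph{MSC classification: 53C26.}
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the curvature of the metrics produced by the
hyper-K\"ahler/quaternionic K\"ahler (HK/QK) correspondence. This construction
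turns a hyper-K\"ahler manifold with a rotating Killing field into a
quaternionic K\"ahler manifold of the same dimension. It is due to Haydys
\cite{Hay}, was extended to indefinite metrics in \cite{ACM,ACDM}, and was
expressed by Macia and Swann \cite{MS} in terms of Swann's twist \cite{Swa}.

Cort\'es, Saha and Thung \cite[Theorem~3.4]{CST} found a closed formula for
the resulting curvature tensor (see also \cite{Sah}). It has been used to show
that one-loop deformed $c$-map metrics are not locally homogeneous
\cite{CST,CGS}. The formula has only four summands, but its derivation, the
only one known to us, consists of two long computations. The first extracts
the Levi-Civita connection from the Koszul formula. The second expands the
curvature of this connection, and the four summands emerge after many
cancellations.

We take a different route, based on the fact that the curvature at a point
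depends only on the two-jet of the metric. In a suitable chart, the two-jet of
the quaternionic K\"ahler metric is a sum of three terms. The first is the
metric of a graph of codimension four in a quaternionic hyperbolic space,
possibly of indefinite signature. By the Gauss equation it contributes two of
the four summands. The other two terms vanish to second order, so they enter
the curvature linearly, and each contributes one summand. Nothing has to be
cancelled or regrouped, and the connection formula is not needed.

Several ingredients have precedents. The expression for the metric in
Lemma~\ref{lem:slice} is, up to conventions, that of Alekseevsky, Cort\'es,
Dyckmanns and Mohaupt \cite[Section~2]{ACDM}. The closest geometric picture is
Fowdar's \cite{Fow}, who obtains the correspondence as a quaternionic K\"ahler
quotient of a bundle with four-dimensional fibers over the hyper-K\"ahler
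manifold. For a flat base, his bundle is locally quaternionic hyperbolic
space. Computing the curvature of a quotient by the equations of Gauss and
O'Neill is also a standard method; see \cite{Bie} for the hyper-K\"ahler case.
What we add is the observation that the flat model suffices to second order
for an arbitrary base, together with a chart in which the second fundamental
form is read off from a Hessian. None of the results just mentioned is assumed
in our proofs.

In Section~\ref{sec:background}, we set up the correspondence, recall two
general facts about curvature and describe the hyperbolic model. In
Section~\ref{sec:main}, we construct the graph and deduce both main theorems
of \cite{CST}: the connection formula (Theorem~\ref{thm:connection}) and,
independently of it, the curvature formula (Theorem~\ref{thm:curvature}).

\section{HK/QK correspondence and the hyperbolic model}
\label{sec:background}

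\subsection{The correspondence as a twist}
\label{sec:twist}

Let $(N,g,I_1,I_2,I_3)$ be a (pseudo-)hyper-K\"ahler manifold, with
$I_1I_2=I_3$, K\"ahler forms $\omega_k=g(I_k\cdot,\cdot)$, Levi-Civita
connection $D$ and curvature $R(A,B)=[D_A,D_B]-D_{[A,B]}$. We put $I_0=\id$.
The index $k$ ranges over $1,2,3$ and the index $\mu$ over $0,1,2,3$. Let $Z$
be a Killing field and $f_Z$ a function such that
\begin{equation*}
  L_Z\omega_1=0,\qquad L_Z\omega_2=\omega_3,\qquad L_Z\omega_3=-\omega_2,
  \qquad \iota_Z\omega_1=-\dd f_Z.
\end{equation*}
With $\alpha_\mu\coloneqq g(I_\mu Z,\cdot)$, define
\begin{equation*}
  \omega_\h\coloneqq\omega_1+\dd\alpha_0,\qquad
  f_\h\coloneqq f_Z+g(Z,Z),\qquad
  g_\h\coloneqq\frac{1}{f_Z}g+\frac{1}{f_Z^2}\sum_\mu\alpha_\mu^2.
\end{equation*}
As always in the correspondence, $f_Z$ and $f_\h$ are assumed to have no
zeros. The tensor $g_\h$ is $Z$-invariant, and
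$\iota_Z\omega_\h=-\dd f_\h$ by Cartan's formula.

Let $\pi_N:P\to N$ be a principal circle bundle with generator $X_P$ and a
connection form $\eta$ such that $\eta(X_P)=1$ and
$\dd\eta=\pi_N^*\omega_\h$. Denote by $\tilde Z$ the lift of $Z$ to
$\mc H\coloneqq\ker\eta$, and put $Z_P\coloneqq\tilde Z+f_\h X_P$. The twist
of $N$ is the quotient $\pi_{\bar N}:P\to\bar N\coloneqq P/\langle
Z_P\rangle$. All our arguments are local, so $P$ and $\bar N$ need only exist
locally.

Every $u\in P$ determines isomorphisms
\begin{equation}\label{eq:identification}
  T_{\pi_N(u)}N\cong\mc H_u\cong T_{\pi_{\bar N}(u)}\bar N.
\end{equation}
Tensor fields on $N$ and $\bar N$ are called \emph{$\mc H$-related} if they
correspond under \eqref{eq:identification} for every $u$. The HK/QK
correspondence, normalized as in \cite{CST}, equips $\bar N$ with the metric
$g_\q$ that is $\mc H$-related to $g_\h$. We will not need the fact that
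$g_\q$ is (pseudo-)quaternionic K\"ahler.

\subsection{Quaternionic notation and a basic identity}

Following \cite{CST}, we put $I_\h\coloneqq I_1+2DZ$. Since $Z$ is Killing,
$I_\h$ is skew and $\omega_\h=g(I_\h\cdot,\cdot)$. The assumptions on $Z$ say
that $2L_ZI_k=[I_1,I_k]$, while $DI_k=0$ gives $L_ZI_k=[I_k,DZ]$. Hence
$I_\h$ commutes with each $I_k$, and the bilinear forms
\begin{equation*}
  b_k\coloneqq\omega_\h(I_k\cdot,\cdot)=g(I_kI_\h\cdot,\cdot)
\end{equation*}
are symmetric.

Let $e_0=1$, $e_1=i$, $e_2$, $e_3$ be the standard basis of $\HH$. We let
$\HH$ act on $TN$ from the left by $e_\mu A\coloneqq I_\mu A$, and define
\begin{equation*}
  \ip AB\coloneqq\sum_\mu g(A,I_\mu B)e_\mu,\qquad
  \alpha\coloneqq\ip{\cdot}{Z}=\sum_\mu\alpha_\mu e_\mu,\qquad
  b\coloneqq\sum_k b_ke_k.
\end{equation*}
The form $\ip\cdot\cdot$ is parallel. It is also quaternion-Hermitian, which
means that $\ip{qA}{rB}=q\ip AB\bar r$ for $q,r\in\HH$ and
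$\ip BA=\overline{\ip AB}$. Any quaternion-Hermitian form is recovered from
its real part by the first formula above.

We have $(D_A\alpha)(B)=\ip{B}{D_AZ}$ and $2D_AZ=I_\h A-iA$. Therefore
\begin{equation}\label{eq:Dalpha}
  2(D_A\alpha)(B)=\omega_\h(A,B)+b(A,B)+\ip BA\,i.
\end{equation}

\subsection{General formulae for curvature}

For a metric $\gamma$ with curvature $R^\gamma$, we write
$\Rm(\gamma)(A,B,C,X)\coloneqq\gamma(R^\gamma(A,B)C,X)$. We need the products
$\owedge$ and $\obar$ of \cite{CST} only for two equal factors.

\begin{mydef}
For a bilinear form $\theta$ and a two-form $\omega$, put
\begin{align*}
  (\theta\owedge\theta)(A,B,C,X)
    &\coloneqq2\theta(A,C)\theta(B,X)-2\theta(A,X)\theta(B,C),\\
  (\omega\obar\omega)(A,B,C,X)
    &\coloneqq(\omega\owedge\omega)(A,B,C,X)+4\omega(A,B)\omega(C,X).
\end{align*}
\end{mydef}

Let $\psi$ be an immersion into a manifold with metric $\hat g$, such that
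$\psi^*\hat g$ is non-degenerate, and let $\II$ be its second fundamental
form. In our sign convention, the Gauss equation \cite[Chapter~4]{ONe} reads
\begin{equation}\label{eq:gauss}
\begin{aligned}
  &\big(\Rm(\psi^*\hat g)-\psi^*\Rm(\hat g)\big)(A,B,C,X)\\
  &\qquad=\hat g\big(\II(A,X),\II(B,C)\big)-\hat g\big(\II(A,C),\II(B,X)\big).
\end{aligned}
\end{equation}

On a vector space, we write $\partial$ for the flat connection and regard
vectors as constant vector fields. A smooth tensor field is $O(m)$ if all its
derivatives of order less than $m$ vanish at the origin.

\begin{lem}\label{lem:perturbation}
Let $\gamma$ be a metric and $\kappa=O(2)$ a symmetric two-tensor, both
defined near the origin of a vector space.
\begin{enumerate}[\upshape(i)]
\item At the origin, $\Rm(\gamma+\kappa)=\Rm(\gamma)+\Lambda(\kappa)$, where
\begin{align*}
  \Lambda(\kappa)(A,B,C,X)\coloneqq\tfrac12\big(
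  &\partial_A\partial_C\kappa(B,X)+\partial_B\partial_X\kappa(A,C)\\
  &-\partial_A\partial_X\kappa(B,C)-\partial_B\partial_C\kappa(A,X)\big)\big|_0.
\end{align*}
Moreover, $\Lambda(a\kappa)=a(0)\Lambda(\kappa)$ for any function $a$, and
$\Lambda(\kappa)=0$ if $\kappa=O(3)$.
\item Suppose that a one-form $\beta$ satisfies $\beta=0$ and
$\partial_A\beta(B)=\frac12\omega(A,B)$ at the origin, with $\omega$ skew.
Then $\Lambda(\beta^2)=\frac18\,\omega\obar\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
In coordinates, $\Rm(\gamma)$ is the displayed combination of second
derivatives of $\gamma$, plus terms that depend only on the one-jet of
$\gamma$. Adding $\kappa$ does not change the one-jet at the origin, and (i)
follows. For (ii), insert
\begin{equation*}
  \partial_A\partial_C\big(\beta(B)\beta(X)\big)\big|_0
  =\tfrac14\big(\omega(A,B)\omega(C,X)-\omega(A,X)\omega(B,C)\big)
\end{equation*}
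into the definition of $\Lambda$. The result is
\begin{equation*}
  \tfrac14\big(2\omega(A,B)\omega(C,X)+\omega(A,C)\omega(B,X)
  -\omega(A,X)\omega(B,C)\big).\qedhere
\end{equation*}
\end{proof}

\subsection{Quaternionic hyperbolic space}

Fix $p\in N$ and let $V\coloneqq T_pN$, with its constant forms $g_p$ and
$\ip\cdot\cdot_p$. On the left $\HH$-module $V\oplus\HH$, with coordinates
$(x,w)$, we again write $I_k$ for multiplication by $e_k$. Put
\begin{equation*}
  \rho\coloneqq\re w-\tfrac14g_p(x,x),\qquad
  \tau\coloneqq\dd w-\tfrac12\ip{\dd x}{x}_p.
\end{equation*}
The one-form $\tau$ is $\HH$-linear, and $\re\tau=\dd\rho$. On the set
$\{\rho\neq0\}$, we define a quaternion-Hermitian form and a metric by
\begin{equation*}
  h(A,B)\coloneqq\frac1\rho\ip{\dd x(A)}{\dd x(B)}_p
  +\frac1{\rho^2}\tau(A)\overline{\tau(B)},\qquad \hat g\coloneqq\re h.
\end{equation*}
If $g_p$ is positive definite, then $\{\rho>0\}$ is the Siegel domain model of
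quaternionic hyperbolic space; see for instance \cite{KP}. Its curvature is
classical. We include a proof in order to cover all signatures.

\begin{lem}\label{lem:model}
With $\xi\coloneqq\tau/(2\rho)$, the Levi-Civita connection and the curvature
of $\hat g$ are
\begin{align}
  \hat\nabla_AB&=\partial_AB-\xi(A)B-\xi(B)A,\label{eq:modelconn}\\
  \Rm(\hat g)&=\frac18\Big(\hat g\owedge\hat g
  +\sum_k\hat g(I_k\cdot,\cdot)\obar\hat g(I_k\cdot,\cdot)\Big).
  \label{eq:modelcurv}
\end{align}
\end{lem}

\begin{proof}
Let $A,B,C$ be constant. From
$\partial_A\tau(B)=-\frac12\ip{\dd x(B)}{\dd x(A)}_p$ and
$\partial_A\rho=\rho\,\big(\xi(A)+\overline{\xi(A)}\big)$, we get
\begin{equation}\label{eq:dxi}
  \partial_A\xi(B)=-\tfrac14h(B,A)-\xi(B)\xi(A).
\end{equation}
The connection \eqref{eq:modelconn} is torsion-free. It is metric because
differentiating $\hat g(B,B)=\rho^{-1}g_p(\dd x(B),\dd x(B))+4\abs{\xi(B)}^2$
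with \eqref{eq:dxi} gives
\begin{equation*}
  \partial_A\hat g(B,B)
  =-2\re(\xi(A))\,\hat g(B,B)-2\re\big(h(B,A)\overline{\xi(B)}\big)
  =2\hat g(B,\hat\nabla_AB).
\end{equation*}
By \eqref{eq:dxi} and the $\HH$-linearity of $\xi$,
\begin{equation*}
  \hat\nabla_A\hat\nabla_BC
  =\tfrac14h(B,A)C+\tfrac14h(C,A)B+\sum\xi(A)\xi(B)C,
\end{equation*}
where the sum is over the six permutations of $A,B,C$. This sum is symmetric
in $A$ and $B$, so the curvature of $\hat\nabla$ is
\begin{equation*}
  \hat R(A,B)C=\tfrac14\Big(\big(h(B,A)-h(A,B)\big)C+h(C,A)B-h(C,B)A\Big).
\end{equation*}
Substituting $h(B,A)=\sum_\mu\hat g(I_\mu A,B)e_\mu$ and pairing with a fourth
vector gives \eqref{eq:modelcurv}.
\end{proof}

\section{Main theorems}
\label{sec:main}

Being $\mc H$-related is a pointwise condition, so we fix $u\in P$ and put
$p\coloneqq\pi_N(u)$. Using normal coordinates for $g$, we identify a
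neighborhood of $p$ with a small convex neighborhood $U$ of the origin in
$V=T_pN$. Then $D=\partial$ at the origin. Since $g$ and $\ip\cdot\cdot$ are
parallel, it follows that
\begin{equation}\label{eq:normal}
  g-g_p=O(2),\qquad\ip\cdot\cdot-\ip\cdot\cdot_p=O(2).
\end{equation}

\subsection{The metric to second order}

We need three lemmata. The first transfers $g_\q$ to $U$, the second compares
it with the metric of a graph in $V\oplus\HH$, and the third gives the second
fundamental form of this graph.

\begin{lem}\label{lem:slice}
There is a section $s:U\to P$ through $u$ such that $\beta\coloneqq s^*\eta$
satisfies $\beta=0$ and $\partial_A\beta(B)=\frac12\omega_\h(A,B)$ at the
origin. The map $\phi\coloneqq\pi_{\bar N}\circ s$ is a diffeomorphism near
the origin, where its differential is \eqref{eq:identification}. With
$\sigma\coloneqq(\alpha-\beta)i$, we have
\begin{equation}\label{eq:slice}
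  \phi^*g_\q=\frac1{f_Z}g+\frac1{f_Z^2}\abs\sigma^2-\frac1{f_Zf_\h}\beta^2.
\end{equation}
\end{lem}

\begin{proof}
Start with any section through $u$. Moving it along $X_P$ by a function $\chi$
with $\chi(0)=0$ adds $\dd\chi$ to $\beta$. A quadratic polynomial $\chi$
removes the value of $\beta$ and the symmetric part of $\partial\beta$ at the
origin. The skew part is $\frac12\dd\beta=\frac12\omega_\h$.

For $A\in TU$, the vector $s_*A-f_\h^{-1}\beta(A)Z_P$ is horizontal. Hence,
under \eqref{eq:identification},
\begin{equation}\label{eq:related}
  \phi_*A\quad\text{corresponds to}\quad A-f_\h^{-1}\beta(A)Z.
\end{equation}
Since $\beta$ vanishes at the origin, this proves the claim about the
differential. From \eqref{eq:related},
$g_\h(Z,\cdot)=f_\h f_Z^{-2}\alpha_0$ and $\alpha_0(Z)=f_\h-f_Z$, we obtain
\begin{equation*}
  \phi^*g_\q=g_\h-\frac1{f_Z^2}(\alpha_0\otimes\beta+\beta\otimes\alpha_0)
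  +\frac{f_\h-f_Z}{f_Z^2f_\h}\beta^2.
\end{equation*}
This is \eqref{eq:slice}, because
$\abs\sigma^2=(\alpha_0-\beta)^2+\sum_k\alpha_k^2$.
\end{proof}

\begin{lem}\label{lem:graph}
There is a function $F:U\to\HH$ whose graph $\psi(x)\coloneqq(x,F(x))$
satisfies $\psi^*\rho=f_Z$ and
\begin{equation}\label{eq:jet}
  \phi^*g_\q=\psi^*\hat g+\frac1{f_Z}(g-g_p)-\frac1{f_Zf_\h}\beta^2+O(3).
\end{equation}
At the origin, $\partial_AF=\alpha(A)i$ and
$\partial_A\partial_BF=\frac12b(A,B)i$.
\end{lem}

\begin{proof}
By \eqref{eq:slice} and the definition of $\hat g$, equation \eqref{eq:jet}
holds as soon as $\psi^*\rho=f_Z$ and $\psi^*\tau=\sigma+O(3)$. We therefore
look for an approximate primitive of
\begin{equation*}
  \lambda\coloneqq\sigma+\tfrac12\ip{\dd x}{x}_p.
\end{equation*}
Multiplying \eqref{eq:Dalpha} by $i$ from the right gives
\begin{equation}\label{eq:Dsigma}
  2(D_A\sigma)(B)+\ip BA=\big(b(A,B)+\omega_\h(A,B)-2(D_A\beta)(B)\big)i.
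\end{equation}
The right-hand side is symmetric in $A$ and $B$, since $\dd\beta=\omega_\h$.
Thus $\dd\sigma(A,B)=-\im\ip BA$, and \eqref{eq:normal} yields
\begin{equation*}
  \dd\lambda(A,B)=\im\big(\ip BA_p-\ip BA\big)=O(2).
\end{equation*}
Define $F(x)\coloneqq f_Z(p)+\int_0^1\lambda_{tx}(x)\,\dd t$. By the homotopy
formula from the Poincar\'e lemma,
\begin{equation*}
  (\lambda-\dd F)_x=\int_0^1t\,(\dd\lambda)_{tx}(x,\cdot)\,\dd t=O(3),
\end{equation*}
which says that $\psi^*\tau=\sigma+O(3)$. As $\re\sigma=-\alpha_1=\dd f_Z$, the
real part of $\lambda$ is the differential of $f_Z+\frac14g_p(x,x)$. This
function is therefore $\re F$, and so $\psi^*\rho=f_Z$. Finally, at the origin
we have $\dd F=\lambda=\alpha i$ and, by \eqref{eq:Dsigma} and the choice of
$\beta$, $\partial_A\partial_BF=\partial_A\lambda(B)=\frac12b(A,B)i$.
\end{proof}

\begin{lem}\label{lem:II}
At the origin, $\psi_*$ is $\HH$-linear and $\psi^*\hat g=g_\h$ is
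non-degenerate. The second fundamental form there is
\begin{equation*}
  \II(A,B)=\frac1{2f_\h}b(A,B)i\,\zeta,\qquad\text{where}\quad
  \zeta\coloneqq(iZ,f_Z),\quad h(\zeta,\zeta)=\frac{f_\h}{f_Z}.
\end{equation*}
\end{lem}

\begin{proof}
At $\psi(0)$ we have $\rho=f_Z$ and $\tau=\dd w$. The map
$\psi_*A=(A,\alpha(A)i)$ is $\HH$-linear and pulls $\hat g$ back to $g_\h$.
For any vector $(A,q)\in V\oplus\HH$,
\begin{equation*}
  h\big((A,q),\zeta\big)=\frac1{f_Z}\big(q-\alpha(A)i\big).
\end{equation*}
So the image of $\psi_*$ is the orthogonal complement of $\HH\zeta$. It is
non-degenerate because $h(\zeta,\zeta)=f_\h/f_Z\neq0$, and the normal
component of $(0,q)$ is $f_\h^{-1}q\zeta$. For constant $A$ and $B$,
equation \eqref{eq:modelconn} and Lemma~\ref{lem:graph} give, at the origin,
\begin{equation}\label{eq:ambient}
  \hat\nabla_A(\psi_*B)=\big(0,\tfrac12b(A,B)i\big)
  -\frac1{2f_Z}\psi_*\big(\alpha(A)iB+\alpha(B)iA\big).
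\end{equation}
The last term is tangent to the graph, so the normal component is as claimed.
\end{proof}

\subsection{The Levi-Civita connection}

The tangential part of \eqref{eq:ambient} gives the connection formula. This
subsection is not used in the next one.

\begin{thm}[{\cite[Theorem~3.1]{CST}}]\label{thm:connection}
Let $D^\q$ be the Levi-Civita connection of $g_\q$, and let $A',B'$ be
$\mc H$-related to $Z$-invariant vector fields $A,B$. Then $D^\q_{A'}B'$ is
$\mc H$-related to
\begin{equation*}
  D_AB+\frac12\sum_\mu\Big(\frac1{f_\h}g(I_\mu I_\h A,B)I_\mu Z
  -\frac1{f_Z}\big(\alpha_\mu(A)I_\mu I_1B+\alpha_\mu(B)I_\mu I_1A\big)\Big).
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eq:jet}, the metrics $\phi^*g_\q$ and $\psi^*\hat g$ have the same
Christoffel symbols $\Gamma$ at the origin. Subtracting $\II(A,B)$ from
\eqref{eq:ambient} and projecting to $V$, we find
\begin{equation*}
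  \Gamma(A,B)=\frac1{2f_\h}b(A,B)Z
  -\frac1{2f_Z}\big(\alpha(A)iB+\alpha(B)iA\big).
\end{equation*}
By \eqref{eq:related}, the vector field $Y\coloneqq\phi^*B'$ satisfies
$Y=B+f_\h^{-1}\beta(Y)Z$. At the origin, therefore, $Y=B$ and
$\partial_AY=D_AB+\frac1{2f_\h}\omega_\h(A,B)Z$. The sum
$\partial_AY+\Gamma(A,B)$ is the stated expression.
\end{proof}

\subsection{The Riemann curvature tensor}

\begin{thm}[{\cite[Theorem~3.4]{CST}}]\label{thm:curvature}
In the setting of Section~\ref{sec:twist}, the curvature tensor of $g_\q$ is
$\mc H$-related to the tensor $\tilde R$ on $N$ determined by
\begin{align*}
  g_\h(\tilde R(A,B)C,X)&=\frac1{f_Z}g(R(A,B)C,X)\\
  &\quad+\frac18\Big(g_\h\owedge g_\h
   +\sum_kg_\h(I_k\cdot,\cdot)\obar g_\h(I_k\cdot,\cdot)\Big)(A,B,C,X)\\
  &\quad-\frac1{8f_Zf_\h}\Big(\omega_\h\obar\omega_\h
   +\sum_k\omega_\h(I_k\cdot,\cdot)\owedge\omega_\h(I_k\cdot,\cdot)\Big)(A,B,C,X)
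\end{align*}
for all vector fields $A,B,C,X$.
\end{thm}

\begin{proof}
Since $u$ is arbitrary, Lemma~\ref{lem:slice} reduces the claim to showing
that the right-hand side equals $\Rm(\phi^*g_\q)$ at the origin. Every term
after $\psi^*\hat g$ in \eqref{eq:jet} is $O(2)$. Hence, by
Lemma~\ref{lem:perturbation}, at the origin
\begin{align*}
  \Rm(\phi^*g_\q)
  &=\Rm(\psi^*\hat g)+\frac1{f_Z}\Lambda(g-g_p)
    -\frac1{f_Zf_\h}\Lambda(\beta^2)\\
  &=\Rm(\psi^*\hat g)+\frac1{f_Z}\Rm(g)
    -\frac1{8f_Zf_\h}\omega_\h\obar\omega_\h.
\end{align*}
Here $\Lambda(g-g_p)=\Rm(g)$ is part (i) of that lemma for the flat metric
$\gamma=g_p$. By Lemma~\ref{lem:II},
\begin{equation*}
  \hat g\big(\II(A,C),\II(B,X)\big)=\frac1{4f_Zf_\h}\sum_kb_k(A,C)b_k(B,X),
\end{equation*}
so the Gauss equation \eqref{eq:gauss} becomes
\begin{equation*}
  \Rm(\psi^*\hat g)=\psi^*\Rm(\hat g)-\frac1{8f_Zf_\h}\sum_kb_k\owedge b_k.
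\end{equation*}
Finally, $\psi_*$ is $\HH$-linear and $\psi^*\hat g=g_\h$ at the origin, so
\eqref{eq:modelcurv} gives
\begin{equation*}
  \psi^*\Rm(\hat g)=\frac18\Big(g_\h\owedge g_\h
  +\sum_kg_\h(I_k\cdot,\cdot)\obar g_\h(I_k\cdot,\cdot)\Big).
\end{equation*}
As $b_k=\omega_\h(I_k\cdot,\cdot)$, these are the four summands of the
theorem.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}[\upshape(i)]
\item We never divided by $g(Z,Z)$. The proof thus applies without change at
points where $Z$ is null or zero. It also includes the case $\dim N=4$.
\item As explained in \cite{CST}, the second line of the formula is the
space-form part in Alekseevsky's decomposition \cite{Ale} of a quaternionic
K\"ahler curvature tensor. In our proof it is the curvature of the ambient
hyperbolic space.
\end{enumerate}
\end{rem}

\end{document}
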